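\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\PP}{\mathcal{P}}

\title{Asymptotically Optimal Encodings for All Greedy Range Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
A \emph{greedy range query} on an array $A[1..n]$ scans a range from its
largest entry to its smallest, and reports each position that is not in the
closure of those already scanned. Different closure operators give range
top-$k$, top-$k$ with distinct colours, maximum spanning forests of time
windows, optimal bases of any matroid, and Pareto fronts. We prove that for
\emph{every} closure operator of height at most $k$ these queries can be
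answered without the array, from $\Oh(n\lg k)$ bits, in $\Oh(k\lg^{1.6}n)$ time
plus one greedy scan of $\Oh(k\lg\lg n)$ positions. The space is optimal up to a
constant factor. To our knowledge such a bound was previously known only for
particular queries, such as top-$k$. The result extends to arrays of any fixed
dimension. Our main tool replaces the array by an equivalent order that can be
read off a spanning forest. It also shows that, for every graph on the
positions, comparisons along its edges can be answered in polylogarithmic time
within $\Oh(n)$ bits of the information-theoretic minimum.
\end{abstract}

\section{Introduction}

The answer to a range query often depends on a small part of the order of an
array. An \emph{encoding} stores just enough to recover all answers once the
array is gone, and an \emph{encoding data structure} also recovers them quickly.
For range maximum queries, $2n+o(n)$ bits support constant query
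time~\cite{FH11}. For range top-$k$ queries, $\Omega(n\lg k)$ bits are
necessary~\cite{GINRS13}, and $\Oh(n\lg k)$ bits support optimal query
time~\cite{NRS14}.\footnote{Logarithms are binary.} Gawrychowski and
Nicholson~\cite{GN15} found the exact leading term $(k+1)nH(\frac1{k+1})$ for
$k=o(n)$, where $H$ is the binary entropy, and also settled range min-max.

Each of these results rests on a structure tailored to its query, such as a
Cartesian tree, a shallow cutting or a family of counters. They leave two
general questions. Which range queries can be encoded in far fewer than the
$n\lg n$ bits of the full order? When they can, does fast access cost more
space? We answer both for a large class of queries.

Let $\cl$ be a \emph{closure operator} on the positions $[1,n]$. That is,
$X\subseteq\cl(X)=\cl(\cl(X))$, and $X\subseteq Y$ implies
$\cl(X)\subseteq\cl(Y)$. A \emph{scan} of a list $e_1,\ldots,e_q$ returns, in
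order, those $e_i$ with $e_i\notin\cl(\{e_1,\ldots,e_{i-1}\})$. A list is
\emph{free} if the scan returns all of it, and the \emph{height} of $\cl$ is the
largest length of a free list. A \emph{greedy range query} $[i,j]$ asks for the
result of scanning the positions of $[i,j]$ in decreasing order of their values
in $A$. The following queries are of this form, with height at most $k$.

\begin{itemize}
\item \textbf{Range top-$k$ and selection.} Let $\cl(X)=X$ if $|X|<k$, and
  $\cl(X)=[1,n]$ otherwise.
\item \textbf{Window spanning forests.} Position $i$ is an edge, with timestamp
  $i$ and weight $A[i]$, on a fixed set of $k+1$ vertices. Let $\cl(X)$ consist
  of the edges whose endpoints are connected by $X$. The query returns the
  maximum spanning forest of a time window, sorted by weight.
\item \textbf{Range matroid bases.} More generally, let $\cl$ be the span in any
  matroid of rank at most $k$. This covers the $k$ best entries of distinct
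  colours, top-$k$ under quotas, and maximum-weight bases of vectors.
\item \textbf{Range Pareto fronts.} Each position has a grade in $[1,k]$, and
  $\cl(X)$ consists of the positions whose grade is at most some grade in $X$.
  The query returns the entries for which no entry of the range has a larger
  value and at least the same grade.
\item \textbf{Range polymatroid optima.} Let $f$ be an integer-valued, monotone,
  submodular function with $f(\emptyset)=0$ and $f([1,n])\le k$, and let
  $\cl(X)=\{e: f(X\cup\{e\})=f(X)\}$. The answer determines the greedy optimum
  of the range.
\end{itemize}

The last two examples need not satisfy the matroid exchange axiom. Bannister et
al.~\cite{BDES13} gave data structures for the \emph{rank} of a window in an
unweighted matroid. We know of no earlier encoding for weighted matroids in
general.

\subsubsection{Our Results}

We work in the word-RAM with words of $\Theta(\lg n)$ bits. We break ties in $A$
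by position and assume $2\le k\le n$. The closure operator is part of the
problem, so its description is not charged to the encoding. A query accesses it
only by scanning one list.

\begin{theorem}\label{thm:main}
For every closure operator of height at most $k$ and every array $A[1..n]$,
there is a data structure of $\Oh(n\lg k)$ bits that answers any greedy range
query without access to $A$. A query takes $\Oh(k\lg^{1.6}n)$ time, plus one
scan of a list of $\Oh(k\lg\lg n)$ positions.
\end{theorem}

So, up to a constant factor in space, top-$k$ is the hardest greedy query of
height $k$. The small size is not a property of the answers alone. We show that
a representation of the answers that cannot consult $\cl$ needs $\Omega(nk)$
bits, even for matroids. When the operator is given by labels of $\Oh(\lg k)$
bits per position, as for spanning forests and Pareto fronts, the labels fit
within the bound of Theorem~\ref{thm:main}.

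Our second result holds for each instance of its problem, and loses no constant
factor. Fix any graph $G$ on the positions, and let a query ask which endpoint
of a given edge has the larger value. The possible tables of answers are the
acyclic orientations of $G$. If there are $a(G)$ of them, an encoding needs
$\lg a(G)$ bits. We achieve $\lg a(G)+\Oh(n)$ bits with polylogarithmic query
time, for every $G$. Table~\ref{tab:results} lists these bounds together with an
extension to multidimensional arrays.

\begin{table}[t]
\centering
\caption{\label{tab:results}Previous and new bounds, with space in bits. Times
marked $*$ exclude the scan. In the row marked 2D the array has $N$ entries and
its shorter side has length $m$. Lower bounds for greedy queries refer to the
worst closure operator.}
\begin{tabular}{|l|l|l|l|l|}
\hline
Ref. & Query & Lower Bound & Upper Bound & Query Time\\
\hline
\cite{FH11} & max & $2n-\Theta(\lg n)$ & $2n+o(n)$ & $\Oh(1)$\\
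\cite{GINRS13,NRS14} & top-$k$ & $\Omega(n\lg k)$ & $\Oh(n\lg k)$ & $\Oh(k)$\\
\hline
Thm.~\ref{thm:main},~\ref{thm:lb} & greedy & $\Omega(n\lg k)$ & $\Oh(n\lg k)$ & $\Oh(k\lg^{1.6}n)^*$\\
Cor.~\ref{cor:msf} & spanning forest & $\Omega(n\lg k)$ & $\Oh(n\lg k)$ & $\Oh(k\lg^{1.6}n)$\\
Thm.~\ref{thm:dim} & greedy, 2D & $\Omega(N\lg(mk))$ & $\Oh(N\lg(mk))$ & $\Oh(k\lg^{7}N)^*$\\
Thm.~\ref{thm:graph} & edges of $G$ & $\lg a(G)$ & $\lg a(G)+\Oh(n)$ & $\Oh(\lg^{1.6}n)$\\
\hline
\end{tabular}
\end{table}

The generality has a price. We do not determine the leading constant in
Theorem~\ref{thm:main}, as~\cite{GN15} does for top-$k$, and for top-$k$ itself
the structure of~\cite{NRS14} is faster than ours. We also make no attempt to
optimize preprocessing. Whether $(1+o(1))n\lg k$ bits suffice for every operator
as $k$ grows, and whether the time can be reduced to $\Oh(k)$, remain open.

\subsubsection{Discussion of Techniques and Road Map}

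We do not store answers. We store a linear order on the positions that gives the
same answers as $A$, and in which any two positions can be compared quickly.
Brodal, Brodnik and Davoodi~\cite{BBD13} used an equivalent order, built by
merging components, to encode two-dimensional range minima, but without a
guarantee on query time. Gawrychowski, G\'orkiewicz and Satti~\cite{GGS26}
support those queries efficiently in near-optimal space.

In Section~\ref{sec:local} we show that all comparisons along the edges of a
graph, however many there are, are captured by one shallow spanning forest and
$\Oh(n)$ further bits. The forest comes from star contractions in the style of
Bor\r{u}vka's algorithm. Miltersen~\cite{M26} also describes comparison outcomes
by a spanning forest with levels on its edges, for the purpose of counting them.

In Section~\ref{sec:greedy} we identify comparisons that determine all greedy
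range queries. The graph they form depends on $A$ and $\cl$, and we never store
it. The key fact is that, drawn above the array, it has at most $2k^2$ pairwise
crossing edges.

In Section~\ref{sec:ds} we combine the two parts. The crossing bound lets us
split the forest into few noncrossing pages~\cite{DM21}, which we store as
parentheses following Jacobson~\cite{J89} and Barbay et al.~\cite{BCHM12}.

\section{Optimal Encodings of Comparisons in a Graph}\label{sec:local}

Let $G$ be a graph on $[1,n]$. A linear order $\prec$ on $[1,n]$ \emph{agrees
with $A$ on $G$} if $u\prec v$ for each edge $uv$ with $A[u]<A[v]$.

\subsection{Review of Succinct Tools}

\begin{lemma}[\cite{J89,C96,MR01,GGV03}]\label{lem:tools}
A bit vector of length $s$ can be stored in $\Oh(s)$ bits so that access, rank
and select take constant time. The same holds for finding the match of a
parenthesis in a balanced string of length $s$. A string of length $s$ over
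$c\le s$ symbols can be stored in $\Oh(s\lg(c+1))$ bits so that access, rank and
select take $\Oh(\lg(c+1))$ time.
\end{lemma}

\subsection{Upper Bound for Comparisons in a Graph}

Form $G^+$ by adding a vertex $0$, with $A[0]=-\infty$, adjacent to all others.
We build partitions $\PP_0,\PP_1,\ldots,\PP_r$ of $[0,n]$ into \emph{clusters},
for a parameter $0\le r\le\lceil\lg(n+1)\rceil$. Each cluster $C$ has a value
$\val(C)$, which is the value of one of its members, so these values are
distinct. The cluster containing $0$ will always have value $-\infty$. In
$\PP_0$ all clusters are singletons.

Round $i$ turns $\PP_{i-1}$ into $\PP_i$. Call two clusters adjacent if an edge
of $G^+$ joins them. For each cluster $C$ not containing $0$, let $p(C)$ be the
adjacent cluster with the largest value below $\val(C)$. It exists because $C$
is adjacent to $0$. The pointers $p$ form a tree rooted at the cluster of $0$.

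Choose as \emph{satellites} either all clusters of odd depth in this tree or all
those of positive even depth, whichever are more numerous. The remaining
clusters are \emph{centres}. If $C$ is a satellite then $p(C)$ is a centre. We
merge $C$ into $p(C)$, and add one edge of $G^+$ between them to a forest $F$. A
centre together with its satellites is a cluster of $\PP_i$, and it keeps the
value of the centre.

\begin{lemma}\label{lem:contract}
For every $i$, we have $|\PP_i|\le 1+n/2^i$, and the edges added in the first
$i$ rounds span each cluster of $\PP_i$ by a tree of diameter less than $3^i$.
Moreover, let $uv$ be an edge of $G^+$ with $A[u]<A[v]$.
\begin{enumerate}
\item If $u$ and $v$ lie in different clusters of $\PP_i$, then the cluster of
  $u$ has the smaller value.
\item If they first share a cluster after round $i$, then in that round the
  cluster of $u$ is the centre.
\end{enumerate}
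\end{lemma}

\begin{proof}
Each round removes at least half of the clusters not containing $0$. It turns a
diameter bound $\Delta$ into $3\Delta+2$, which gives $3^i-1$ after $i$ rounds.

Claim~1 holds for $i=0$. Suppose that $u\in C$ and $v\in D$ for distinct
$C,D\in\PP_{i-1}$, so that $\val(C)<\val(D)$ by induction. Let $C^*$ and $D^*$
be their centres in round $i$, where a centre is its own centre. We claim that
\[
\val(C^*)\le\val(C)\le\val(D^*).
\]
The first inequality holds because pointers lead to smaller values. The second
is clear if $D$ is a centre. Otherwise $D^*=p(D)$, and $C$ was one of the
candidates for $p(D)$.

If $C^*\ne D^*$, then their values differ and Claim~1 follows. If $C^*=D^*$,
then both inequalities are tight and $C=C^*$, which is Claim~2. \qed
\end{proof}

Root each tree of $F$, choosing $0$ as the root of its own tree. We now show
that parent pointers in $F$ are almost all that must be stored.

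\begin{lemma}\label{lem:keys}
Suppose that the parent of any vertex in $F$ can be found in time $\tau\ge1$.
With $\Oh(n+(n\lg n)/2^r)$ further bits, we can compute for any position a
\emph{key} of $\Oh(r+1)$ words in time $\Oh(3^r\tau)$. The keys are distinct,
and their lexicographic order agrees with $A$ on $G$.
\end{lemma}

\begin{proof}
Let $\rho(v)$ be the round in which the edge from $v$ to its parent was added,
and let $\rho(v)=r+1$ for a root. The \emph{top} of a cluster is its member
nearest to the root. A vertex $v$ is the top of its cluster in $\PP_i$ exactly
when $\rho(v)>i$. Therefore
\[
\sum_v\rho(v)=\sum_{i=0}^r|\PP_i|=\Oh(n).
\]
The top $\tp_i(x)$ of the cluster of $x$ in $\PP_i$ is the first vertex with
$\rho>i$ on the path from $x$ to its root.

For each $v$ we store $\rho(v)$ bits $s_0(v),\ldots,s_{\rho(v)-1}(v)$. The bit
$s_i(v)$ is $1$ if the cluster of $\PP_i$ with top $v$ is a satellite in round
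$i+1$, and $0$ otherwise. We concatenate these strings and mark their starts in
a second bit vector. By Lemma~\ref{lem:tools}, this gives $\rho(v)$ and $s_i(v)$
in constant time from $\Oh(n)$ bits.

For each root we also store the rank, by value, of its cluster in $\PP_r$. These
ranks take $\Oh((1+n/2^r)\lg n)$ bits, and are addressed through a bit vector
marking the roots.

The key of $x$ is the rank stored at $\tp_r(x)$, followed by the pairs
\[
\bigl(s_i(\tp_i(x)),\ \tp_i(x)\bigr)\qquad\text{for } i=r-1,\ldots,0.
\]
We compute it by walking to the root, which takes fewer than $3^r$ steps.
Different positions lie in different clusters of $\PP_0$, so their keys differ.

Consider an edge $uv$ with $A[u]<A[v]$. If its endpoints lie in different
clusters of $\PP_r$, then the first components of their keys are correctly
ordered by Claim~1 of Lemma~\ref{lem:contract}. Otherwise, suppose that they
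first share a cluster after round $i+1$. Their keys coincide before the pair
with index $i$. By Claim~2, that pair begins with $0$ for $u$ and with $1$ for
$v$. \qed
\end{proof}

\subsection{Lower Bound for Comparisons in a Graph}

Write $d(v)$ for the degree of $v$ in $G$. The following estimate is due to
Goddard et al.~\cite{GKKS93}. We include its short proof.

\begin{lemma}\label{lem:ao}
$\lg a(G)\ge\sum_v\lg(d(v)+1)-n\lg e$.
\end{lemma}

\begin{proof}
Add the vertices one at a time, and suppose that $v$ has $b(v)$ earlier
neighbours. Any acyclic orientation of the earlier vertices has a linear
extension. Inserting $v$ into each of the $b(v)+1$ gaps defined by its earlier
neighbours gives distinct acyclic orientations. Hence
$a(G)\ge\prod_v(b(v)+1)$.

In a uniformly random order of the vertices, $b(v)$ is uniform on $[0,d(v)]$.
The expectation of $\lg(b(v)+1)$ is then $\lg((d(v)+1)!)/(d(v)+1)$, which is at
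least $\lg((d(v)+1)/e)$. \qed
\end{proof}

In the next theorem $G$ is fixed and given by adjacency arrays. Tables that
depend only on $G$ are not charged.

\begin{theorem}\label{thm:graph}
For every graph $G$, comparisons along its edges can be answered in
$\Oh(\lg^{1.6}n)$ time, without access to $A$, from $\lg a(G)+\Oh(n)$ bits.
Every encoding of these comparisons needs $\lg a(G)$ bits in the worst case.
\end{theorem}

\begin{proof}
Each acyclic orientation is induced by some array, which gives the lower bound.

For the upper bound take $r=\lceil\lg\lg(n+1)\rceil$. A vertex $v$ is a root of
$F$, a child of $0$, or a child of one of its $d(v)$ neighbours. We record which
in a field of $\lceil\lg(d(v)+2)\rceil$ bits, whose address depends only on $G$.
By Lemma~\ref{lem:ao}, the fields take $\lg a(G)+\Oh(n)$ bits in total. Now
apply Lemma~\ref{lem:keys} with $\tau=\Oh(1)$, noting that
$3^r=\Oh(\lg^{\lg3}n)$ and $\lg3<1.6$. \qed
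\end{proof}

\section{Optimal Encodings for Greedy Range Queries}\label{sec:greedy}

For a linear order $\prec$ and a set $X$ of positions, let $\Gamma_\prec(X)$ be
the result of scanning $X$ from its largest element to its smallest. We write
$\Gamma_A$ for the order given by $A$. We regard these lists as sets when
convenient. Each is free, and so has at most $k$ elements.

\begin{lemma}\label{lem:basic}
The following hold for every linear order $\prec$.
\begin{enumerate}
\item For $e\in X$, we have
  $\cl(\{x\in X:x\succ e\})=\cl(\{x\in\Gamma_\prec(X):x\succ e\})$.
\item If $e\in\Gamma_\prec(X)$ and $e\in Y\subseteq X$, then
  $e\in\Gamma_\prec(Y)$.
\item If $\Gamma_\prec(X)\subseteq Y\subseteq X$, then
  $\Gamma_\prec(Y)=\Gamma_\prec(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element that the scan skips does not change the closure, so the first claim
follows by induction along the scan. The second is monotonicity of $\cl$. For
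the third, the first claim shows that the elements above any $e\in Y$ have the
same closure whether they are taken in $Y$ or in $X$. \qed
\end{proof}

\subsection{Upper Bound: The Comparisons That Matter}

For distinct positions $x,y$ and a value $\theta$, let $W(x,y;\theta)$ be the
set of positions $z$ strictly between $x$ and $y$ with $A[z]>\theta$. The pair
$\{x,y\}$ is \emph{visible} if
\[
x\notin\cl(W(x,y;A[x]))\qquad\text{and}\qquad y\notin\cl(W(x,y;A[y])).
\]
A visible pair $\{u,v\}$ with $A[u]<A[v]$ is \emph{tight} if, in addition,
\[
v\notin\cl(W(u,v;A[u])).
\]
The \emph{tight graph} has the tight pairs as its edges. We show first that
visible pairs determine the answers, and then that tight pairs determine the
visible ones.

\begin{lemma}\label{lem:visible}
If $\prec$ agrees with $A$ on all visible pairs, then
$\Gamma_\prec(I)=\Gamma_A(I)$, as lists, for every range $I$.
\end{lemma}

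\begin{proof}
Any two elements of $\Gamma_A(I)$ form a visible pair, so $\prec$ orders them as
$A$ does. It remains to show that the two sets are equal.

Let $e\in I\setminus\Gamma_A(I)$. Choose an inclusion-minimal range
$J\subseteq I$ that contains $e$ and has $e\notin\Gamma_A(J)$. By
Lemma~\ref{lem:basic}(1), $e$ lies in the closure of
\[
S=\{g\in\Gamma_A(J):A[g]>A[e]\}.
\]
Take any $g\in S$. Since $g\in\Gamma_A(J)$, we have
$g\notin\cl(W(e,g;A[g]))$. The range that extends from $e$ towards $g$ and stops
just short of $g$ is a proper subrange of $J$. By minimality, its scan reports
$e$, that is, $e\notin\cl(W(e,g;A[e]))$. Thus $\{e,g\}$ is visible, and
$g\succ e$. As this holds for all $g\in S$, we get $e\notin\Gamma_\prec(I)$.
Hence $\Gamma_\prec(I)\subseteq\Gamma_A(I)$.

Conversely, let $g\in\Gamma_A(I)$. By Lemma~\ref{lem:basic}(1) and the inclusion
just proved,
\begin{align*}
\cl(\{x\in I:x\succ g\})
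 &\subseteq\cl(\{x\in\Gamma_A(I):x\succ g\})\\
 &=\cl(\{x\in\Gamma_A(I):A[x]>A[g]\}).
\end{align*}
The last set does not contain $g$, so $g\in\Gamma_\prec(I)$. \qed
\end{proof}

\begin{lemma}\label{lem:tight}
If $\prec$ agrees with $A$ on the tight graph, then it agrees with $A$ on all
visible pairs.
\end{lemma}

\begin{proof}
We use induction on the distance between the two positions. Let $\{u,v\}$ be
visible but not tight, with $A[u]<A[v]$. Then $v$ belongs to
$\cl(W(u,v;A[u]))$ but not to $\cl(W(u,v;A[v]))$.

Start from $W(u,v;A[v])$ and add the other elements of $W(u,v;A[u])$ in
decreasing order of value. Some element $z$ enlarges the closure. It lies
strictly between $u$ and $v$, and satisfies
\[
A[u]<A[z]<A[v]\qquad\text{and}\qquad z\notin\cl(W(u,v;A[z])).
\]
For every $\theta$, both $W(u,z;\theta)$ and $W(z,v;\theta)$ are contained in
$W(u,v;\theta)$. Hence $\{u,z\}$ and $\{z,v\}$ are visible. By induction,
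$u\prec z\prec v$. \qed
\end{proof}

Two edges $\{a,b\}$ and $\{a',b'\}$ \emph{cross} if $a<a'<b<b'$, possibly after
exchanging the edges. The next lemma is where the height enters.

\begin{lemma}\label{lem:cross}
Any set of pairwise crossing edges of the tight graph has at most $2k^2$
members.
\end{lemma}

\begin{proof}
By left-right symmetry, it suffices to prove the bound $k^2$ for edges whose
left endpoint has the smaller value. Write them as $\{a_i,b_i\}$, where
\[
a_1<\cdots<a_q<b_1<\cdots<b_q\qquad\text{and}\qquad A[a_i]<A[b_i].
\]
Suppose that $q>k^2$. By the Erd\H{o}s--Szekeres theorem~\cite{ES35}, the
sequence $A[a_1],\ldots,A[a_q]$ has a monotone subsequence of length $k+1$. Keep
only the corresponding edges, and renumber them $1,\ldots,k+1$. Put
$W_i=W(a_i,b_i;A[a_i])$. Tightness says that neither $a_i$ nor $b_i$ belongs to
$\cl(W_i)$.

If the subsequence increases, then $W_i$ contains $a_{i+1},\ldots,a_{k+1}$. So
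the list $a_{k+1},\ldots,a_1$ is free.

If it decreases, then for $j<i$ we have $a_i<b_j<b_i$ and
$A[b_j]>A[a_j]>A[a_i]$. Thus $W_i$ contains $b_1,\ldots,b_{i-1}$, and the list
$b_1,\ldots,b_{k+1}$ is free.

Both cases contradict the bound on the height. \qed
\end{proof}

\subsection{Lower Bounds for Greedy Range Queries}

The first part of the next theorem is the known bound for
top-$k$~\cite{GINRS13,GN15}. The second shows that the query algorithm must have
access to the closure operator.

\begin{theorem}\label{thm:lb}
Some matroid of rank $k$ requires $\Omega(n\lg k)$ bits for any encoding of its
greedy range queries. If $n\ge3k$, then an encoding that works for all matroids
of rank $k$, and is decoded without access to the matroid, requires $\Omega(nk)$
bits.
\end{theorem}

\begin{proof}
Top-$k$ queries reveal the order within each of $\lfloor n/k\rfloor$ disjoint
groups of $k$ consecutive positions. This gives $\lfloor n/k\rfloor\lg k!$ bits.

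For the second part, take $\lfloor n/(3k)\rfloor$ disjoint groups of $3k$
consecutive positions. Fix an array in which the middle $k$ positions of each
group hold its smallest values. For even $a,b\in[0,k/2]$, extend the middle part
by $a$ positions to the left and $b$ to the right. The $k$ largest entries of
this range include all $a+b$ added positions. Let $\mathcal T$ be the family of
these $k$-sets, over all groups and all $a,b$. Any two members share at most
$k-2$ positions, and $|\mathcal T|\ge\lfloor n/(3k)\rfloor k^2/16$.

For each $\mathcal F\subseteq\mathcal T$, the $k$-sets outside $\mathcal F$ are
the bases of a matroid. This is the standard construction of sparse paving
matroids~\cite{O11}. The query on the range defining $T\in\mathcal T$ returns
$T$ if and only if $T\notin\mathcal F$. So there are $2^{|\mathcal T|}$
different tables of answers. \qed
\end{proof}

\section{Data Structure for Greedy Range Queries}\label{sec:ds}

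Theorem~\ref{thm:graph} does not apply directly, because the tight graph depends
on the input. We instead use its crossing bound to store the forest $F$ itself.

\subsection{Navigating the Forest}

We need the following theorem of Davies and McCarty.

\begin{lemma}[\cite{DM21}]\label{lem:circle}
Let a set of chords of a circle have distinct endpoints and no $t+1$ pairwise
crossing members. The chords can be coloured with $7t^2$ colours so that no two
of the same colour cross.
\end{lemma}

\begin{lemma}\label{lem:order}
Let $t\ge2$, and let $G$ be a graph on $[1,n]$ with no $t+1$ pairwise crossing
edges. There is a structure of $\Oh(n\lg t)$ bits that computes, for any
position, a key of $\Oh(\lg\lg n)$ words in $\Oh(\lg^{\lg3}n)$ time. The order of
the keys is a linear order that agrees with $A$ on $G$. The structure accesses
neither $A$ nor $G$.
\end{lemma}

\begin{proof}
We may assume that $t\le n$. Build $F$ with $r=\lceil\lg(\lg n/\lg t)\rceil$.
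Call a position \emph{ordinary} if it is neither a root nor a child of $0$. Two
bit vectors record these three types. The edges from ordinary positions to their
parents are edges of $G$.

Replace each position by a group of consecutive \emph{slots}, one for each such
edge incident with it. Within a group, list the edges to the left first, from
the nearest neighbour to the farthest. Then list the edges to the right, from
the farthest to the nearest. Each edge becomes a chord between two slots. Edges
sharing a position give noncrossing chords, so two chords cross only if their
edges do. Colour the chords by Lemma~\ref{lem:circle}, and discard unused
colours. Using Lemma~\ref{lem:tools}, we store:
\begin{enumerate}
\item the sizes of the groups, in unary;
\item a bit vector marking, for each ordinary position, the slot of its parent
  edge within its own group;
\item the sequence of colours of the slots;
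\item for each colour, the balanced parenthesis string of its chords. These
  strings are concatenated, and a bit vector marks where each begins.
\end{enumerate}
There are at most $2n$ slots, so the total is $\Oh(n\lg t)$ bits.

To find the parent of the $i$-th ordinary position, select the $i$-th marked
slot. Its colour, and its rank among the slots of that colour, identify a
parenthesis. We find the matching parenthesis, convert it back into a slot by a
select on the colours, and return the position whose group contains that slot.
This takes time $\tau=\Oh(\lg t)$.

Finally we apply Lemma~\ref{lem:keys}. It adds
$\Oh(n+(n\lg n)/2^r)=\Oh(n\lg t)$ bits, and computes a key in time
\[
\Oh\bigl((\lg n/\lg t)^{\lg3}\lg t\bigr)=\Oh(\lg^{\lg3}n).
\]
\qed
\end{proof}

\subsection{Decomposing Queries}

We next reduce a range to a short list of candidates.

\begin{lemma}\label{lem:cand}
With $\Oh(n\lg k)$ bits we can compute, for any range $I$, a set $Y$ with
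$\Gamma_A(I)\subseteq Y\subseteq I$. Both $|Y|$ and the time are
$\Oh(k\lg\lg n)$.
\end{lemma}

\begin{proof}
Divide the array into blocks of length $k$, and let $L=\lceil2\lg\lg n\rceil$.
For $0\le j\le L$ and each aligned run $R$ of $2^j$ complete blocks, store
$\Gamma_A(R)$ as $k$ offsets into $R$, padded if necessary. The space is
\[
\sum_{j=0}^{L}\frac{n}{k2^j}\cdot\Oh\bigl(k(\lg k+j)\bigr)=\Oh(n\lg k).
\]
Call an aligned run of $2^L$ blocks a \emph{superblock}. For every run $R$ of
superblocks whose number is a power of two, aligned or not, store $\Gamma_A(R)$
explicitly. There are $\Oh(n/(k\lg n))$ such runs, each taking $\Oh(k\lg n)$
bits, for a total of $\Oh(n)$.

Any range $I$ is the union of at most two runs of superblocks, which may
overlap, $\Oh(L+1)$ aligned runs of blocks, and at most two partial blocks. Let
$Y$ contain the stored answers of these runs and all positions of the partial
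blocks. Lemma~\ref{lem:basic}(2) gives $\Gamma_A(I)\subseteq Y$. \qed
\end{proof}

\subsection{Wrap Up}

\begin{proof}[of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cross}, we can apply Lemma~\ref{lem:order} to the tight graph
with $t=2k^2$. Let $\prec$ be the resulting order. By Lemmas~\ref{lem:tight}
and~\ref{lem:visible}, $\Gamma_\prec(I)=\Gamma_A(I)$ for every range $I$. We also
store the structure of Lemma~\ref{lem:cand}. The total space is $\Oh(n\lg k)$
bits.

Given $I$, we compute its candidate set $Y$, sort it by decreasing key, and scan
it. This returns $\Gamma_\prec(Y)$. Since
$\Gamma_\prec(I)\subseteq Y\subseteq I$, Lemma~\ref{lem:basic}(3) gives
\[
\Gamma_\prec(Y)=\Gamma_\prec(I)=\Gamma_A(I).
\]
Computing the keys takes $\Oh(k\lg\lg n\cdot\lg^{\lg3}n)$ time, and sorting them
takes $\Oh(k\lg n(\lg\lg n)^2)$ time. Both are $\Oh(k\lg^{1.6}n)$. \qed
\end{proof}

\begin{corollary}\label{cor:msf}
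A sequence of $n$ weighted edges on $k+1$ vertices can be stored in
$\Oh(n\lg k)$ bits in total, so that the minimum or maximum spanning forest of
any window is reported, sorted by weight, in $\Oh(k\lg^{1.6}n)$ time. The space
is optimal up to a constant factor.
\end{corollary}

\begin{proof}
For minimum forests, negate the weights. Store the endpoints of each edge next
to the structure of Theorem~\ref{thm:main}. The scan is Kruskal's algorithm,
which takes $\Oh(k\lg\lg n\cdot\lg k)$ time with union by size. For the lower
bound, repeat the $k$ edges of a path $\lfloor n/k\rfloor$ times. The queries
reveal the order of the weights within each copy. \qed
\end{proof}

\subsection{Extension to Higher Dimensions}

One order can serve many closure operators at once. The union of $h$ tight
graphs has at most $2hk^2$ pairwise crossing edges, so Lemma~\ref{lem:order}
stores an order that is correct for all of them in $\Oh(n\lg(hk))$ bits. Some of
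the operators may scan in increasing order, as in range min-max. We use this
observation for queries on axis-parallel boxes.

\begin{theorem}\label{thm:dim}
Fix $d\ge2$. Let $A$ be a $d$-dimensional array with $N$ entries, and let $m$ be
the product of its $d-1$ shortest side lengths. For every closure operator of
height at most $k\le N$ on its positions, greedy queries on boxes can be answered
without $A$ from $\Oh(N\lg(mk))$ bits. A query takes $\Oh(k\lg^{2d+3}N)$ time,
plus one scan of $\Oh(k\lg^{2d+1}N)$ positions. For $d=2$ the space is optimal
up to a constant factor.
\end{theorem}

\begin{proof}
Let the last dimension be the longest, and list the positions in increasing
order of their last coordinate. There are at most $m^2$ boxes $\beta$ in the
first $d-1$ dimensions. Let $P_\beta$ be the set of positions that project into
$\beta$, and define
\[
\cl_\beta(X)=\cl(X\cap P_\beta)\cup\overline{P_\beta}.
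\]
This operator is extensive and monotone. It is idempotent because
$\cl(\cl(Z)\cap P_\beta)=\cl(Z)$ for $Z\subseteq P_\beta$. A list that is free
for $\cl_\beta$ lies in $P_\beta$ and is free for $\cl$, so the height is at
most $k$.

A query on the box $\beta\times[i,j]$ is the query for $\cl_\beta$ on the range
of all positions with last coordinate in $[i,j]$. Apply Lemma~\ref{lem:order} to
the union of the tight graphs of all $\cl_\beta$, with $t=2m^2k^2$. This takes
$\Oh(N\lg(mk))$ bits, and gives an order $\prec$ with
$\Gamma_\prec(Q)=\Gamma_A(Q)$ for every box $Q$.

To obtain candidates, consider the dyadic boxes, that is, the products of
aligned intervals whose lengths are powers of two. They have $\Oh(\lg^dN)$
shapes, and boxes of the same shape are disjoint. Store the answer explicitly
for each dyadic box of volume at least $k\lg^{d+1}N$. This takes $\Oh(N)$ bits.
A query box is a union of $\Oh(\lg^dN)$ dyadic boxes. We collect the stored
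answers of the large ones and all positions of the small ones. We then sort and
scan these $\Oh(k\lg^{2d+1}N)$ candidates, as in the proof of
Theorem~\ref{thm:main}.

For $d=2$, range maximum queries alone need $\Omega(N\lg m)$ bits~\cite{BDR12}.
Top-$k$ queries need $\Omega(N\lg k)$ bits, since they reveal the order within
each of $\Omega(N/k)$ disjoint rectangles of area between $\max\{2,k/2\}$ and
$k$. The larger of these two bounds is $\Omega(N\lg(mk))$. \qed
\end{proof}

\end{document}
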